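\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{{\mathbf T}}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\meas}{\operatorname{meas}}

\numberwithin{equation}{section}

\begin{document}

\title[Poisson spacings for a generic box]
{Poisson spacings in the spectrum of a generic box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $d\ge 3$ and let $a_1,\dots,a_d$ be positive. The numbers
\begin{equation}\label{box}
a_1m_1^2+\dots+a_dm_d^2,\qquad m_1,\dots,m_d\ge 1,
\end{equation}
are the Dirichlet eigenvalues of the box with sides $\pi/\sqrt{a_i}$.
List them with multiplicity as $E_1\le E_2\le\cdots$ and put
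$\xi_i=CE_i^{d/2}$, where $C$ is chosen so that $\xi_i\sim i$.
For $L>0$ let $\Pi_L$ be the law of the point process
$\{\xi_i-s\}_{i\ge1}$, with $s$ uniform in $[0,L]$.
We call the spectrum {\em Poissonian along a subsequence} if, as $L$
runs through some sequence tending to infinity, $\Pi_L$ converges to
the Poisson process of intensity one. Along such a sequence,
consecutive gaps become independent and exponential: for all $k$ and
all $s_1,\dots,s_k\ge0$,
\begin{equation}\label{gaps}
\frac1L\#\{i:\ \xi_i\le L,\ \ \xi_{i+l}-\xi_{i+l-1}\le s_l
\text{ for } 1\le l\le k\}\to\prod_{l=1}^k(1-e^{-s_l}) .
\end{equation}

Berry and Tabor \cite{BT} conjectured that the spectrum of a generic
integrable system has Poisson statistics, and boxes are a basic test
case. The known results concern correlations of bounded order.
In dimension two, Sarnak \cite{Sa} showed that the pair correlation is
Poissonian for almost all flat tori, and Eskin, Margulis and Mozes
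\cite{EMM} proved this under a diophantine condition. Aistleitner,
Blomer and Radziwi\l\l\ \cite{ABR} computed the triple correlation on
average, and deduced that almost all such tori have infinitely many
gaps exceeding $2.006$ times the mean. The $k$-level correlation is
known for almost all tori (VanderKam \cite{Va}) and almost all boxes
(Blomer and Li \cite{BL}) when the dimension is large in terms of $k$.
Recently Kim, Marklof and Welsh \cite{KMW} obtained the pair
correlation of diophantine boxes in dimension three. In a fixed
dimension none of these results determines the distribution of the
gaps, and we know of no box for which \eqref{gaps} has been
established in the literature along any sequence.

We prove \eqref{gaps} for the topologically generic box, in every
dimension $d\ge3$. The boxes we use have two sides whose ratio is very
well approximable. Say that $(a_1,a_2)$ is a {\em Liouville pair} if
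there are infinitely many pairs of positive integers $A,B$ with
\begin{equation}\label{liou}
0<\Big|\sqrt{\frac{a_1}{a_2}}-\frac AB\Big|\le
\frac1{\exp\exp\exp(B^{20})}\;.
\end{equation}
An example is $\sqrt{a_1/a_2}=\sum_k 1/B_k$, where $B_1=2$ and
$B_{k+1}=2^{2^{2^{2^{B_k}}}}$.

\begin{thm}\label{thm:1}
Let $d\ge3$.

(a) If $(a_1,a_2)$ is a Liouville pair, then for almost all
$(a_3,\dots,a_d)$ the spectrum \eqref{box} is Poissonian along a
subsequence.

(b) For all $(a_1,\dots,a_d)$ in a dense $G_\delta$ subset of
$(0,\infty)^d$, the spectrum \eqref{box} is Poissonian along a
subsequence, while along another subsequence the distribution of the
gaps $\xi_{i+1}-\xi_i$ tends to a unit mass at $0$.
\end{thm}

In particular the normalized gaps of a generic box are unbounded.
The second half of (b) is an easy argument of the kind given in
\cite{Sa}. We include it because it shows that, for boxes which are
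generic in the sense of Baire, one cannot avoid passing to a
subsequence. Liouville pairs form a null set, and our method says
nothing about almost all boxes or about diophantine ones.

The last $d-2$ variables in \eqref{box} can be replaced by a much more
general spectrum. Call a sequence $0\le y_1\le y_2\le\cdots$
{\em admissible} if there are $\gamma,\kappa,\delta>0$ such that, as
$Y\to\infty$,
\begin{gather}
\#\{j: y_j\le Y\}=\gamma Y^\kappa+O(Y^{\kappa-\delta}),\label{weyl}\\
\#\{j: y_j\le Y,\ y_{j+1}-y_j\le Y^{-\kappa}\log Y\}=o(Y^\kappa).
\label{sep}
\end{gather}
For $\beta>0$ consider the levels
\begin{equation}\label{levels}
a_1m_1^2+a_2m_2^2+\beta y_j,\qquad m_1,m_2,j\ge1 .
\end{equation}
The number of them up to $E$ is asymptotic to $CE^{\kappa+1}$, where
$$
C=\frac{\pi\gamma}{4(\kappa+1)\beta^\kappa\sqrt{a_1a_2}}\;.
$$
We define $\Pi_L$ as before, with $\xi_i=CE_i^{\kappa+1}$.

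\begin{thm}\label{thm:2}
Let $(a_1,a_2)$ be a Liouville pair and let $(y_j)$ be any admissible
sequence. Then for almost all $\beta>0$ the spectrum \eqref{levels} is
Poissonian along a subsequence.
\end{thm}

If $(y_j)$ is the Laplace spectrum of a closed Riemannian manifold
$M$, then \eqref{weyl} is Weyl's law, and \eqref{levels} is the
spectrum of the product of a rectangle with a dilate of $M$. Condition
\eqref{sep} asks only that few gaps be smaller than the mean gap by a
factor of order $Y/\log Y$. Some such condition is needed, since
multiplicities among the $y_j$ persist in \eqref{levels}. Nothing is
assumed about the geodesic flow of $M$.

Both theorems come from a statement about a single approximation
$A/B$. Define $t$ and $\epsilon$ by
$$
a_1=t(1+\epsilon)A^2,\qquad a_2=t(1-\epsilon)B^2 .
$$
If the Gaussian integer $z=Am_1+iBm_2$ has norm $n=|z|^2$ and argument
$\theta$, then
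\begin{equation}\label{split}
a_1m_1^2+a_2m_2^2=tn+\epsilon tn\cos2\theta .
\end{equation}
Thus the levels \eqref{levels} fall into multiplets indexed by
$(n,j)$, and each multiplet is split according to the angles of the
lattice points on a circle. A typical level of size $T$ lies in a
multiplet with roughly $2^{\log\log T}$ members. We choose $T$ so that
the width of a multiplet, measured in mean spacings, is a little
larger than this. Precisely, we define $T$ by
\begin{equation}\label{defT}
|\epsilon|T^{1+\kappa}=H,\qquad\text{where}\quad
H=2^{\mu+\mu^{3/4}},\quad \mu=\log\log T,
\end{equation}
and we put $\ell=H/\mu^4$. The density of the levels near $\sigma T$
is asymptotic to $\rho T^\kappa$, where
$$
\rho=\rho(\beta,\sigma)=
\frac{\pi\gamma}{4\sqrt{a_1a_2}}\Big(\frac\sigma\beta\Big)^\kappa .
$$

\begin{thm}\label{thm:3}
Let $(a_1,a_2)$ be a Liouville pair, let $(y_j)$ be admissible, and
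let $f:\R\to[0,1]$ be smooth and compactly supported. As $B\to\infty$
through the solutions of \eqref{liou},
\begin{equation}\label{gen}
\frac1\ell\int_0^\ell\prod_{i}\Big(1-f\big(T^\kappa(E_i-\sigma T)-x\big)
\Big)\,dx\to\exp\Big(-\rho(\beta,\sigma)\int f\Big)
\end{equation}
in measure on compact sets of
$(\beta,\sigma)\in(0,\infty)\times(0,1)$.
\end{thm}

Kurlberg and Lester \cite{KL} proved that the lattice points on one
typical circle have Poisson spacings. Like them, we model the angles
of the Gaussian primes dividing $n$ by independent uniform variables.
Here, however, neighboring levels come from {\em different} circles,
with norms $q+h_0,\dots,q+h_k$, and we need these circles to behave
independently. We do not evaluate any correlations of multiplicative
functions. Instead we use the Littlewood--Offord inequality of Erd\H os
\cite{Er} to show that, in the model, a circle is biased with respect
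to a given test function with probability smaller than every power of
$1/\log T$. This is small enough to sum over all the ways in which the
large prime factors of the other norms could behave. Apart from
Mertens' estimates, the only fact about primes that we need is
Kubilius' theorem on Gaussian primes in sectors.

\section{A Poisson criterion}

The following form of the method of moments requires us to replace
only one variable at a time by its expected value.

\begin{lem}\label{lem:crit}
On each of a sequence of probability spaces, with expectation
$\langle\cdot\rangle$, let finitely many bounded nonnegative functions
$X_j,\bar X_j,Y_j$ be given, with $Y_j\le\min(1,X_j)$. Suppose that
along the sequence:

(i) $\sum_j\bar X_j\to\lambda$ and $\max_j\bar X_j\to0$ uniformly,
where $\lambda$ is a constant;

(ii) $\sum_j\langle X_j-Y_j\rangle\to0$;

(iii) for every $k\ge0$,
$$
\sum_{j_0,\dots,j_k\ \mathrm{distinct}}
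\big\langle (X_{j_0}-\bar X_{j_0})Y_{j_1}\cdots Y_{j_k}\big\rangle\to0 .
$$
Then $\langle\prod_j(1-Y_j)\rangle\to e^{-\lambda}$.
\end{lem}

\begin{proof}
Let $U_k=\sum Y_{j_1}\cdots Y_{j_k}$, summed over ordered $k$-tuples
of distinct indices, with $U_0=1$. Let $U_k^{(j)}$ be the same sum
with the index $j$ excluded. Since $\sum_j(U_k-U_k^{(j)})=kU_k$,
conditions (i) and (iii) give
\begin{equation}\label{rec}
\sum_j\langle X_jU_k^{(j)}\rangle=(\lambda+o(1))\langle U_k\rangle+o(1).
\end{equation}
Now $U_{k+1}=\sum_jY_jU_k^{(j)}\le\sum_jX_jU_k^{(j)}$, so by induction
both sides of \eqref{rec} stay bounded for each $k$. As $Y_j\le1$, we
have $(U_k^{(j)})^2\ll_k\sum_{l\le2k}U_l^{(j)}$. By Cauchy--Schwarz
and (ii),
$$
\Big(\sum_j\langle(X_j-Y_j)U_k^{(j)}\rangle\Big)^2\ll_k
\sum_j\langle X_j-Y_j\rangle\cdot
\sum_{l\le2k}\sum_j\langle X_jU_l^{(j)}\rangle\to0 .
$$
Hence $\langle U_{k+1}\rangle=\lambda\langle U_k\rangle+o(1)$, and
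$\langle U_k\rangle\to\lambda^k$. The lemma follows because
$\prod_j(1-Y_j)$ lies between any two consecutive partial sums of
$\sum_k(-1)^kU_k/k!$.
\end{proof}

\section{Derivation of Theorems~\ref{thm:1} and~\ref{thm:2}}

We begin with Theorem~\ref{thm:2}. By Theorem~\ref{thm:3} and a
diagonal argument, there is a subsequence along which \eqref{gen}
holds for almost all $(\beta,\sigma)$ and all $f$ in a prescribed
countable family. We choose the family so that every continuous
compactly supported $f$ with $0\le f<1$ lies between two members whose
integrals are arbitrarily close. By monotonicity \eqref{gen} then
holds for all such $f$. Convergence of these functionals implies
convergence of point processes \cite[Chapter~4]{Ka}. So for almost all
$\beta$, and then for almost all $\sigma\in(0,1)$, the process
$$
\{T^\kappa(E_i-E)\}_{i\ge1},\qquad E=\sigma T+xT^{-\kappa},\quad
x\text{ uniform in }[0,\ell],
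$$
converges to the Poisson process of intensity $\rho(\beta,\sigma)$.

When $T^\kappa(E_i-E)$ is bounded we have
$\xi_i-CE^{\kappa+1}=(\rho+o(1))T^\kappa(E_i-E)$. Therefore
$\{\xi_i-CE^{\kappa+1}\}$ converges to the Poisson process of
intensity one. By dominated convergence this remains true when
$\sigma$ is chosen at random with density $(\kappa+1)\sigma^\kappa$.
Since $\ell T^{-\kappa}\to0$, the law of $CE^{\kappa+1}$ is then
within $o(1)$ in total variation of the uniform law on $[0,L]$, where
$L=CT^{\kappa+1}$. This proves Theorem~\ref{thm:2}.

To see that \eqref{gaps} follows, count the points of a configuration
which lie in $[0,1]$ and whose next $k$ gaps are at most
$s_1,\dots,s_k$. This functional is continuous at almost every Poisson
configuration. It is bounded by the number of points in $[0,1]$, which
is uniformly integrable because it converges in law and its mean tends
to $1$. So the mean of the functional converges to its Poisson value,
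and this is \eqref{gaps}.

We turn to Theorem~\ref{thm:1}. The law $\Pi_L$ depends continuously
on $a=(a_1,\dots,a_d)$. Fix a metric for weak convergence. The set of
$a$ whose spectrum is Poissonian along a subsequence is
$$
\bigcap_{k\ge1}\bigcup_{L\ge k}
\{a:\operatorname{dist}(\Pi_L,\mathrm{Poisson})<1/k\},
$$
which is a $G_\delta$. For almost all $(a_3,\dots,a_d)$ the values of
$a_3m_3^2+\dots+a_dm_d^2$ form an admissible sequence
(Appendix~\ref{app}). Part (a) now follows from Theorem~\ref{thm:2}
and Fubini's theorem. Liouville pairs are dense, so (a) shows that our
$G_\delta$ is dense.

Finally, if $a$ is rational then the $\asymp E^{d/2}$ eigenvalues up
to $E$ take only $O(E)$ distinct values. Hence the open set of those
$a$ for which, for some $n\ge k$, more than $(1-1/k)n$ of the first
$n$ gaps are less than $1/k$ contains all rational $a$. Intersecting
over $k$ completes the proof of (b). \qed

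\section{A concentration principle}

Let $\TT=\R/2\pi\Z$, and let $\meas$ denote Haar probability measure
on $\TT^\omega$.

\begin{lem}\label{lem:LO}
Let $g:\TT\to[-1,1]$ be measurable with mean zero, and let
$\CA\subset\{\pm1\}^\omega$. For every $\tau>0$ and every even
$m\ge2$,
$$
\meas\Big\{\vartheta\in\TT^\omega:\
\Big|2^{-\omega}\sum_{e\in\CA}g(e\cdot\vartheta)\Big|>\tau\Big\}
\le\tau^{-m}\,2^{m^2}m^{-\omega/2}.
$$
\end{lem}

\begin{proof}
The $m$-th moment of the normalized sum is
$$
2^{-m\omega}\sum_{e^{(1)},\dots,e^{(m)}\in\CA}\
\int_{\TT^\omega}\prod_{i=1}^mg(e^{(i)}\cdot\vartheta)\,d\vartheta .
$$
Suppose that some $e^{(i)}$ is not in the span of the others. Choose
$\eta\in\R^\omega$ orthogonal to the others with $e^{(i)}\cdot\eta=1$.
Replacing $\vartheta$ by $\vartheta+s\eta$ and averaging over
$s\in[0,2\pi]$, we see that the integral vanishes.

In each remaining term, every $e^{(i)}$ occurs in some linear
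relation. A generic combination of these relations is a relation
$\sum_ic_ie^{(i)}=0$ with all $c_i\ne0$. Let $V\subset\R^m$ be the
span of the columns of the $m\times\omega$ matrix with rows $e^{(i)}$.
Then $V$ is orthogonal to $c$. By Erd\H os' theorem \cite{Er}, a
vector with no zero coordinate is orthogonal to at most
$\binom m{m/2}\le2^m/\sqrt m$ elements of $\{\pm1\}^m$. So each $V$
comes from at most $(2^m/\sqrt m)^\omega$ matrices. Since $V$ is
spanned by at most $m$ sign vectors, there are at most $2^{m^2}$
possibilities for it. The moment is thus at most
$2^{m^2}m^{-\omega/2}$, and we apply Markov's inequality.
\end{proof}

\section{Preliminaries on Gaussian integers}

From now on the hypotheses of Theorem~\ref{thm:3} are in force and $B$
is large. Put $D=AB$ and $\Lambda=A\Z+iB\Z$, so that
$D\Z[i]\subset\Lambda\subset\Z[i]$. Let $r(n)$ and $r_\Lambda(n)$ be
the numbers of elements of norm $n$ in $\Z[i]$ and in $\Lambda$. We
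have $|\epsilon|\asymp|\sqrt{a_1/a_2}-A/B|$ and
$\log T\asymp\log(1/|\epsilon|)$. Therefore \eqref{liou} gives
\begin{equation}\label{D}
D\ll(\log\mu)^{1/10},\qquad tA^2\to a_1,\qquad tB^2\to a_2,\qquad
tD\to\sqrt{a_1a_2}.
\end{equation}
Set
$$
N=3T/t\asymp DT,\qquad u=\sqrt{\log\mu},\qquad R=2^{\mu+\mu^{2/3}},
$$
$$
P_0=\exp(\mu^3),\qquad P_1=T^{1/u}.
$$
Note that $H=o(\log T)$, and that $H/R$ exceeds every fixed power of
$\mu$.

Let $\CP$ be the set of primes $p\equiv1\bmod4$ with $P_0<p\le P_1$.
For $p\in\CP$ fix a Gaussian prime of norm $p$, and let $\theta_p$ be
its argument. Kubilius \cite{Ku} (see also \cite[Theorem~4]{FKW})
proved that the number of Gaussian primes with norm at most $Z$ and
argument in an arc $I$ is
$$
\frac{2|I|}\pi\int_2^Z\frac{dv}{\log v}+O\big(Ze^{-b\sqrt{\log Z}}\big),
$$
where $b>0$ and the implied constant are absolute. For $Z\ge P_0$ and
$|I|\ge H^{-3}$, this number is therefore
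\begin{equation}\label{sector}
\ll|I|\,Z/\log Z .
\end{equation}
By partial summation, for the same arcs,
\begin{equation}\label{sector2}
\sum_{p\in\CP,\ \theta_p\in I}\frac1p\ll\mu|I| .
\end{equation}

The $P$-smooth part of $n$ is its largest divisor composed of primes
$\le P$. Write $s(n)$ for the $P_1$-smooth part, and $\omega(n)$ for
the number of primes of $\CP$ dividing $n$. We call a sum of two
squares $n$ {\em regular} if
\begin{itemize}
\item[(R1)] $N/\mu\le n\le N$, and $p^2\nmid n$ for all $p>P_0$;
\item[(R2)] the $P_0$-smooth part of $n$ is at most $\exp(\mu^4)$, and
$s(n)\le T^{1/\sqrt u}$;
\item[(R3)] $\omega(n)\ge\mu-\mu^{2/3}$ and $r(n)\le R$.
\end{itemize}

\begin{lem}\label{lem:reg}
The sum of $r(n)$ over those $n\le N$ which are not regular is $o(T)$.
\end{lem}

\begin{proof}
Choose $z$ uniformly among the nonzero Gaussian integers of norm at
most $N$, and let $n=|z|^2$. A given $w\ne0$ divides $z$ with
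probability $|w|^{-2}+O(N^{-1/2})$, and this probability is always
$O(|w|^{-2})$. Thus (R1) fails with probability $O(1/\mu)$. The
logarithm of the $P$-smooth part of $n$ has mean $O(\log P)$, so (R2)
fails with probability $O(u^{-1/2})$.

Let $\Omega_1$ be the number of prime ideals above $\CP$ which divide
$z$. Its mean is $\sum_{p\in\CP}2/p+o(1)=\mu+O(\log\mu)$ and its
variance is $O(\mu)$. Let $\Omega_2$ be the number of prime factors of
$z$ not above $\CP$, counted with multiplicity. Its mean is
$O(\log\mu)$. Outside an event of probability $O(\mu^{-1/3})$ we
therefore have $|\Omega_1-\mu|\le\frac12\mu^{2/3}$ and
$\Omega_2\le\frac13\mu^{2/3}$. When (R1) holds, $\omega(n)=\Omega_1$
and $r(n)\le4\cdot2^{\Omega_1+\Omega_2}$, which gives (R3).

So the sum is $O(Nu^{-1/2})=O(TD(\log\mu)^{-1/4})$, and this is $o(T)$
by \eqref{D}.
\end{proof}

\begin{lem}\label{lem:pairs}
Let $\eta\asymp\mu/H$. There are $o(T)$ pairs of Gaussian integers
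$z\ne z'$ which have the same regular norm and satisfy
$|z'/z-1|\le\eta$.
\end{lem}

\begin{proof}
Suppose first that some Gaussian prime $\varpi$, lying above a prime
$p>P_0$, divides $z'$ but not $z$. Then $z'=\varpi w'$ and
$z=\bar\varpi w$, where $w,w'$ have the same norm $k\le N/P_0$, and
$r(k)\le R$. Given $w,w'$, the prime $\varpi$ has norm at most $N/k$,
and its argument lies in one of two arcs of length $O(\eta)$. By
\eqref{sector} the number of such pairs is
$$
\ll\eta R\sum_{k\le N/P_0}r(k)\frac{N}{k\log(N/k)}\ll\eta RN\mu=o(T).
$$

For the other pairs, extract a greatest common divisor $v$ and write
$z'=vw$, $z=\iota v\bar w$ with $\iota$ a unit. Then $|w|^2$ is
$P_0$-smooth, so $|w|^2\le\exp(\mu^4)$ by (R2). Let $w=w_1+iw_2$. From
$0<|w-\iota\bar w|\le\eta|w|$ we see that one of the integers
$w_1$, $w_2$, $w_1\pm w_2$ is nonzero and at most $\eta|w|$ in
absolute value. There are $O(\eta W^2)$ such $w$ with $W\le|w|<2W$,
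and each leaves $O(N/W^2)$ choices for $v$. Summing over $O(\mu^4)$
dyadic ranges gives $O(\eta N\mu^4)=o(T)$ pairs.
\end{proof}

\section{Proof of Theorem~\ref{thm:3}}

\subsection{The multiplets}
Let $(\beta,\sigma)$ be random, with a smooth density $\Psi$ compactly
supported in $(0,\infty)\times(0,1)$. It is enough to prove
\eqref{gen} in probability for each such $\Psi$. We write $\Ex$ for
the expectation over $(\beta,\sigma)$, and $\langle\cdot\rangle$ for
the average over $x\in[0,\ell]$. Fix a smooth $\chi:\TT\to[0,1]$ with
compact support in $(0,\pi/2)$. Implied constants may depend on
$a_1,a_2,(y_j),f,\Psi,\chi$, and on the integer $k$ below.

Let $T'$ be a fixed multiple of $T$ such that $\beta T'\ge3T$ on the
support of $\Psi$. Let $\CJ$ be the set of $j$ with $y_j\le T'$ and
$|y_j-y_i|>T'^{-\kappa}\log T'$ for all $i\ne j$. There are
$O(T^\kappa)$ indices with $y_j\le T'$, and by \eqref{sep} all but
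$o(T^\kappa)$ of them lie in $\CJ$.

By \eqref{split}, the level $E$ attached to $j$ and to $z\in\Lambda$,
of norm $n$ and argument $\theta\in(0,\pi/2)$, satisfies
$$
T^\kappa(E-\sigma T)=c(n,j)+b_n\cos2\theta,
$$
where
$$
c(n,j)=T^\kappa(tn+\beta y_j-\sigma T),\qquad b_n=\epsilon tnT^\kappa .
$$
By \eqref{defT} we have $|b_n|=3Hn/N$. So a multiplet with $n\le N$
can affect \eqref{gen} only if
\begin{equation}\label{near}
|c(n,j)|\le4H .
\end{equation}
Since $HT^{-\kappa}=o(t)$, for each $j$ at most one integer $n$
satisfies \eqref{near}. Since $H=o(\log T)$, for each $n$ at most one
$j\in\CJ$ does. Call $j\in\CJ$ {\em active} if \eqref{near} holds with
a regular $n$, which we then denote by $n_j$.

For active $j$, and $z\in\Lambda$ of norm $n_j$ and argument $\theta$,
let
$$
F_{z,j}(x)=\chi(\theta)f\big(c(n_j,j)+b_{n_j}\cos2\theta-x\big).
$$
We shall apply Lemma~\ref{lem:crit}, on the space $[0,\ell]$, to
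$$
X_j=\sum_zF_{z,j},\qquad Y_j=1-\prod_z(1-F_{z,j}),\qquad
\bar X_j(x)=r_\Lambda(n_j)K_{n_j}\big(x-c(n_j,j)\big),
$$
where
$$
K_n(s)=\frac1{2\pi}\int_\TT\chi(\theta)f(b_n\cos2\theta-s)\,d\theta .
$$
For $n\le N$ the kernel $K_n$ is supported in $[-4H,4H]$, and its
integral is $J=\frac1{2\pi}\int\chi\int f$. For regular $n$ we have
$|b_n|\ge H/\mu$, and taking $\cos2\theta$ as the variable of
integration gives
\begin{equation}\label{K}
K_n\ll\mu/H,\qquad K_n'\ll(\mu/H)^2 .
\end{equation}

Given $(n,j)$, the event \eqref{near} has probability
$O(HT^{-1-\kappa})$. So the sum of $r(n_j)$ over the active $j$ has
expectation $O(DH)$. Each of its terms is at least
$2^{\mu-\mu^{2/3}}$, by (R3). Hence, with probability tending to one,
\begin{equation}\label{few}
\sum_{j\text{ active}}r(n_j)\le\mu H,\qquad
\#\{j\text{ active}\}\le2^{2\mu^{3/4}} .
\end{equation}

We now verify that the three conditions of Lemma~\ref{lem:crit} hold
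in probability, with $\lambda=4J\rho(\beta,\sigma)$.

\subsection{Condition (i)}
By \eqref{K} we have $\bar X_j\ll R\mu/H\to0$. By \eqref{K} and
\eqref{few}, the sum $\sum_j\bar X_j$ varies by
$O(\ell\mu^3/H)=O(1/\mu)$ on $[0,\ell]$. So it suffices to prove that
$S=\sum_j\bar X_j(0)$ satisfies $\Ex(S-\lambda)^2\to0$. We have
$$
S=\sum_{j\in\CJ}G^*(\sigma T-\beta y_j),\qquad
G^*(s)=\sum_{n\text{ regular}}r_\Lambda(n)K_n\big(T^\kappa(s-tn)\big).
$$
Let $G\ge G^*$ be the same sum taken over all $1\le n\le N$, and let
$G_0(s)$ be $\pi JT^{-\kappa}/(tD)$ for $s>0$ and zero otherwise. By
\eqref{D}, the number of $z\in\Lambda$ with $t|z|^2\le s$ is
$\pi s/(tD)+O(\sqrt T)$ for $0\le s\le3T$. It follows that
\begin{equation}\label{prim}
\int_{-\infty}^s(G-G_0)\ll T^{1/2-\kappa}\qquad(s\le2T).
\end{equation}
By \eqref{weyl} and \eqref{D}, the sum
$S_0=\sum_{j\in\CJ}G_0(\sigma T-\beta y_j)$ tends to $\lambda$
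uniformly on the support of $\Psi$.

Replacing $G^*$ by $G$ changes $S$ by $o(1)$ in mean, by
Lemma~\ref{lem:reg}. An integration by parts in $\sigma$, using
\eqref{prim}, then shows that
\begin{equation}\label{first}
\Ex(S\lambda)=\Ex(S_0\lambda)+o(1)=\Ex\lambda^2+o(1).
\end{equation}
In particular $\Ex S=O(1)$.

Expand $\Ex S^2$ as a sum over $i,j\in\CJ$, and put $V=|y_i-y_j|$. The
terms with $i=j$ contribute $O(R\mu/H)\,\Ex S=o(1)$.

Suppose that $0<V\le T^{3/4}$. The map
$(\beta,\sigma)\mapsto(\sigma T-\beta y_i,\sigma T-\beta y_j)$ has
Jacobian $TV$. So each pair of regular integers $n,n'$ contributes
$O(R^2T^{-2\kappa}/(TV))$. It contributes nothing unless
\eqref{near} can hold for both $(n,i)$ and $(n',j)$, which forces
$0<t|n-n'|\ll V$. There are $O(NV/t)=O(D^2TV)$ such pairs, so the term
$(i,j)$ is $O(D^2R^2T^{-2\kappa})$. By \eqref{weyl} there are
$O(T^{2\kappa-\delta'})$ of these terms, for some $\delta'>0$. Their
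total is $o(1)$.

Suppose that $V>T^{3/4}$. We bound $G^*$ by $G$. Let $G_1$ be either
$G$ or $G_0$, and substitute $s=\sigma T-\beta y_j$. Then
\begin{multline*}
\Ex\big[(G-G_0)(\sigma T-\beta y_i)\,G_1(\sigma T-\beta y_j)\big]\\
=\frac1T\int_{s\le T}G_1(s)\int
\Psi\Big(\beta,\frac{s+\beta y_j}T\Big)
(G-G_0)\big(s+\beta(y_j-y_i)\big)\,d\beta\,ds .
\end{multline*}
The factor involving $\Psi$ has bounded derivative in $\beta$. By
\eqref{prim} the inner integral is therefore $O(T^{1/2-\kappa}/V)$,
and the whole expression is $O(T^{-2\kappa-1/4})$. Thus we may replace
$G$ by $G_0$ in both factors, with a total error of $O(T^{-1/4})$.

Altogether $\Ex S^2\le\Ex S_0^2+o(1)=\Ex\lambda^2+o(1)$. Together with
\eqref{first}, this gives $\Ex(S-\lambda)^2\to0$.

\subsection{Condition (ii)}
We have $X_j-Y_j\le\sum_{z\ne z'}F_{z,j}F_{z',j}$. If a term is
nonzero, then the arguments $\theta,\theta'$ of $z,z'$ lie in the
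support of $\chi$ and satisfy $|\cos2\theta-\cos2\theta'|\ll\mu/H$.
Hence $|\theta-\theta'|\ll\mu/H$. For fixed $z,z',j,x$, the term is
present and nonzero with probability $O(T^{-1-\kappa})$. By
Lemma~\ref{lem:pairs},
$$
\Ex\sum_j\langle X_j-Y_j\rangle\ll T^{-1-\kappa}\cdot T^\kappa\cdot
o(T)=o(1).
$$

\subsection{Condition (iii)}
Write $\sigma T=tq+v$ with $q\in\Z$ and $0\le v<t$. The law of
$(\beta,v,q)$ is at most a constant times the product of the uniform
laws on a fixed interval, on $[0,t)$, and on the integers in $[0,N]$.

Fix $\beta$ and $v$. Let $\CJ'$ be the set of $j\in\CJ$ for which
there is an integer $h_j$ such that
$$
c_j=T^\kappa(th_j+\beta y_j-v)
$$
lies in $[-4H,4H]$. The $h_j$ are distinct and are $O(N)$. The active
indices are those $j\in\CJ'$ for which $q+h_j$ is regular, and for
them $n_j=q+h_j$ and $c(n_j,j)=c_j$. Note that $\CJ'$, $h_j$ and $c_j$
do not depend on $q$. The mean of $\#\CJ'$ over $v$ is $O(DH)$, so we
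may assume that $\#\CJ'\le H^2$.

Put $\tau=2^{-\mu^{5/6}}$. Given distinct $j_0,\dots,j_k\in\CJ'$, call
$q\in[0,N]$ {\em bad} if all these indices are active and
$$
\big|\big\langle(X_{j_0}-\bar X_{j_0})Y_{j_1}\cdots Y_{j_k}
\big\rangle\big|>\tau .
$$

\begin{lem}\label{lem:bad}
The number of bad $q$ is $O\big(N\exp(-\frac1{30}\mu\log\mu)\big)$,
uniformly in $\beta$, $v$ and $j_0,\dots,j_k$.
\end{lem}

There are at most $H^{2k+2}=e^{O(\mu)}$ tuples. So the lemma shows
that, with probability tending to one, $q$ is bad for none of them. By
\eqref{few} the sum in (iii) is then at most $2^{2(k+1)\mu^{3/4}}\tau$
in absolute value, and this tends to zero.

\begin{proof}[Proof of Lemma~\ref{lem:bad}]
Rename the indices $0,\dots,k$, so that $n_i=q+h_i$. First discard
those $q$ for which a prime $p>P_0$ divides $n_0$ and another $n_i$.
Such a $p$ divides $h_0-h_i\ne0$, so there are $O(\log T)$
possibilities for it. We lose $O(N\log T/P_0)$ values of $q$, which is
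acceptable. We sort the remaining bad $q$ according to the smooth
parts $s_i=s(n_i)$ for $1\le i\le k$, and for the moment we fix
$s_1,\dots,s_k$.

\smallskip
{\em The test functions.} Let
$$
g_q(\theta)=\chi(\theta)\int_0^\ell
f(c_0+b_{n_0}\cos2\theta-x)\,Y_1(x)\cdots Y_k(x)\,dx,
$$
and let $\tilde g_q$ be $g_q$ minus its mean over $\TT$. Then
$\tilde g_q=O(1)$, $\tilde g_q'=O(H)$, and
\begin{equation}\label{disc}
\big\langle(X_0-\bar X_0)Y_1\cdots Y_k\big\rangle
=\frac1\ell\sum_{z\in\Lambda,\ |z|^2=n_0}\tilde g_q(\arg z).
\end{equation}
We claim that, among the translates $\tilde g_q(\cdot+\psi)$ with
$\psi\in\TT$ and $q$ in our class, there is a family $\CG$ of size
$e^{O(u\mu)}$ such that every one of these translates is uniformly
within $O(1/H)$ of a member of $\CG$.

Indeed, let $1\le i\le k$. By (R1), $n_i/s_i$ is a product of at most
$2u$ distinct primes, all congruent to $1$ modulo $4$. Choose a
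Gaussian prime $\varpi$ above each. Every Gaussian integer of norm
$n_i$ is obtained exactly once by multiplying an element of norm $s_i$
by one of $\varpi,\bar\varpi$ for each $\varpi$. Whether it lies in
$\Lambda$ depends only on its class modulo $D$. So
$\tilde g_q(\cdot+\psi)$ is determined by the following data:
\begin{itemize}
\item the number of primes $\varpi$ for each $i$, and their classes
modulo $D$;
\item the arguments of the $\varpi$, the numbers
$b_{n_0},\dots,b_{n_k}\in[-3H,3H]$, and $\psi$.
\end{itemize}
Suppose that two sets of data agree in the first item, and differ by
at most $H^{-4}$ in each entry of the second. Then the corresponding
functions $F_{z,i}$ differ by $O(uH^{-3})$. Hence the $Y_i$ differ by
$O(RuH^{-3})$, and the two translates differ by $O(1/H)$. The data can
be divided into $(DH)^{O(u)}=e^{O(u\mu)}$ cells of this size. Taking
one translate from each nonempty cell proves the claim.

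\smallskip
{\em The exceptional angles.} Let $\mu-\mu^{2/3}\le\omega\le2\mu$.
Write $w^{[1]}=w$ and $w^{[-1]}=\bar w$, and consider the sets
$$
\CA=\{e\in\{\pm1\}^\omega:\
w_0w_1^{[e_1]}\cdots w_\omega^{[e_\omega]}\in\Lambda\},
\qquad w_0,\dots,w_\omega\in\Z[i].
$$
There are at most $D^{2\omega+2}=e^{O(u\mu)}$ of them. Let
$\CE_\omega$ be the set of $\vartheta\in\TT^\omega$ such that
$$
\Big|2^{-\omega}\sum_{e\in\CA}g(e\cdot\vartheta)\Big|>\tau/2
$$
for some such $\CA$ and some $g\in\CG$. We apply Lemma~\ref{lem:LO}
with $m=2\lfloor\mu^{1/10}\rfloor$, after dividing $g$ by a constant.
Both $m\log(1/\tau)$ and $m^2$ are $o(\mu)$, while
$\frac\omega2\log m\sim\frac1{20}\mu\log\mu$ and $u=o(\log\mu)$.
Therefore
\begin{equation}\label{exc}
\meas(\CE_\omega)\le\exp(-\tfrac1{25}\mu\log\mu).
\end{equation}

Now let $q$ be a bad value in our class, and let
$Q=p_1\cdots p_\omega$ be the product of the primes of $\CP$ dividing
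$n_0$, taken in any order. By (R3), $\omega$ is in the range above.
Put $\vartheta=(\theta_{p_1},\dots,\theta_{p_\omega})$. By unique
factorization, the sum in \eqref{disc} equals
$$
\sum_{|w|^2=n_0/Q}\ \sum_{e\in\CA_w}\tilde g_q(\arg w+e\cdot\vartheta),
$$
where each $\CA_w$ is one of our sets. The number of $w$ is
$r(n_0)2^{-\omega}\le\ell\,2^{-\omega}$. So for some $w$ the inner sum
exceeds $2^\omega\tau$ in absolute value.

Divide $\TT$ into $M=\lceil H^2\rceil$ equal arcs, and $\TT^\omega$
accordingly into $M^\omega$ cubes. If we replace
$\tilde g_q(\arg w+\cdot)$ by a nearby member of $\CG$, and move
$\vartheta$ within its cube, then each summand changes by
$O(\mu/H)=o(\tau)$. Hence the whole cube containing $\vartheta$ lies
in $\CE_\omega$. At most $M^\omega\meas(\CE_\omega)$ cubes have this
property. By \eqref{sector2} and \eqref{exc}, the sum of $1/Q$ over
all the values of $Q$ which occur in our class is at most
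\begin{equation}\label{sumQ}
\sum_\omega\frac{M^\omega\meas(\CE_\omega)}{\omega!}
\Big(\frac{O(\mu)}M\Big)^\omega
\le\exp\big(O(\mu)-\tfrac1{25}\mu\log\mu\big).
\end{equation}

\smallskip
{\em Counting.} The integer $Q$ is coprime to $s_1\cdots s_k$, by our
first reduction. So the conditions $Q\mid q+h_0$ and $s_i\mid q+h_i$
confine $q$ to one class modulo $Q[s_1,\dots,s_k]$, where the bracket
denotes the least common multiple. By (R2) this modulus is at most
$T^{(k+1)/\sqrt u}\le N$. There are thus
$O(N/(Q[s_1,\dots,s_k]))$ such $q$. We sum over $Q$ using
\eqref{sumQ}, and then over the $P_1$-smooth $s_i$ using
$$
\sum_{s_1,\dots,s_k}\frac1{[s_1,\dots,s_k]}
=\prod_{p\le P_1}\Big(1+\sum_{l\ge1}\frac{(l+1)^k-l^k}{p^l}\Big)
\ll(\log T)^{2^k}=e^{O(\mu)} .
$$
This proves the lemma.
\end{proof}

\subsection{Conclusion}
Every subsequence has a further subsequence along which (i), (ii) and
(iii) hold for almost all $(\beta,\sigma)$. So Lemma~\ref{lem:crit}
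gives
$$
\Big\langle\prod_{j\text{ active}}\prod_z(1-F_{z,j})\Big\rangle
\to e^{-4J\rho}
$$
in probability.

Take $\chi=1$ on $[\eta,\pi/2-\eta]$, with $\eta$ small. The product
above differs from the one in \eqref{gen} only through the levels
$E\le2T$ for which $j\notin\CJ$, or $n$ is not regular, or $\theta$ is
within $\eta$ of $0$ or $\pi/2$. By \eqref{sep} and
Lemma~\ref{lem:reg}, there are $O((\eta+o(1))T^{1+\kappa})$ such
levels. For each of them, $f(T^\kappa(E-\sigma T)-x)$ has expectation
$O(T^{-1-\kappa})$. The two averages therefore differ by
$O(\eta)+o(1)$ in mean, with an implied constant independent of
$\chi$. Since $4J=(1+O(\eta))\int f$, letting $\eta\to0$ proves
Theorem~\ref{thm:3}. \qed

\appendix
\section{Admissibility of diagonal forms}\label{app}

We check that for almost all $(a_3,\dots,a_d)$ the values of
$a_3m_3^2+\dots+a_dm_d^2$, with $m_i\ge1$, form an admissible sequence
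with $\kappa=(d-2)/2$. Counting lattice points in an ellipsoid gives
\eqref{weyl} with $\delta=1/2$.

For \eqref{sep}, restrict the coefficients to a compact cube in
$(0,\infty)^{d-2}$. Put $\eta=2^\kappa Y^{-\kappa}\log Y$. Let $Z(Y)$
be the number of pairs $m\ne m'$ whose values are at most $2Y$ and
differ by at most $\eta$. All coordinates of such $m,m'$ are
$O(\sqrt Y)$. If $m_i\ne m_i'$, then the set of coefficients for which
the pair is counted has measure $O(\eta/|m_i^2-m_i'^2|)$. The sum of
$1/|m_i^2-m_i'^2|$ over $m_i\ne m_i'$ is $O(\log^2Y)$, and the other
coordinates can be chosen in $O(Y^{d-3})$ ways. So the mean of $Z(Y)$
is
$$
\ll\eta Y^{d-3}\log^2Y\ll Y^{\kappa-1}\log^3Y .
$$
It follows that $\sum_k2^{-k\kappa}Z(2^k)$ is finite almost
everywhere, and so $Z(2^k)=o(2^{k\kappa})$. For large $k$ and
$2^{k-1}\le Y\le2^k$, the left side of \eqref{sep} is at most
$Z(2^k)$. This proves \eqref{sep}.

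\end{document}
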